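\documentclass[11pt]{amsart}
\usepackage[margin=3.1cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,hyperref}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\newcommand{\Po}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\oA}{\overline{A}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\tS}{\widetilde{S}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Frac}{Frac}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title{Ramanujan systems with a Hecke operator are modular}
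\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F03, 11F25 (primary), 34A34, 12H05 (secondary)}
\keywords{Quasimodular forms, systems of nonlinear ODEs, Hecke operators,
Rankin-Cohen algebras, converse theorems}

\begin{document}
\begin{abstract}
We prove that a finitely generated graded algebra of formal power series that is
stable under $q\,d/dq$ and under a single Hecke operator $T_p$ consists, unless
all its elements are constant, of quasimodular forms on a congruence subgroup. No
convergence, integrality or functional equation is assumed, and the number of
generators is arbitrary. In the first part we show that the projective variety of
such an algebra has a Hecke-equivariant map to a curve. In the second part we
identify the curve and the fibres. As a corollary, a Ramanujan system of
Rankin-Cohen type whose solutions carry one Hecke operator is modular.
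\end{abstract}
\maketitle

\section{Introduction}
Ramanujan's memoir~\cite{Ram} contains two discoveries about the series
$E_2,E_4,E_6$. The first is the system
\begin{equation}\label{eq:ram}
\theta E_2=\frac{E_2^2-E_4}{12},\qquad
\theta E_4=\frac{E_2E_4-E_6}{3},\qquad
\theta E_6=\frac{E_2E_6-E_4^2}{2},
\end{equation}
where $\theta=q\,d/dq$. The second is the multiplicativity of Fourier
coefficients. It was later explained by the fact that the part of weight~$k$ of
$\C[E_2,E_4,E_6]$ is preserved, for each prime $p$, by the operator
\begin{equation}\label{eq:Tp}
T_p\colon\ \sum a_nq^n\longmapsto\sum a_{pn}q^n+p^{k-1}\sum a_nq^{pn}.
\end{equation}

The first discovery has many relatives. Bogo and Nikdelan~\cite{BN} call
\begin{equation}\label{eq:rrc}
\left\{
\begin{aligned}
\theta t_1&=t_1^2+\Phi_1(t_2,\dots,t_d),\\
\theta t_j&=k_jt_1t_j+\Phi_j(t_2,\dots,t_d),\qquad 2\le j\le d,
\end{aligned}\right.
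\end{equation}
a \emph{Ramanujan system of Rankin-Cohen type}, or RRC system. Here $t_j$ has
weight $k_j$, $k_1=2$, and $\Phi_j$ is a polynomial of weight $k_j+2$. They show
that these systems correspond to the finitely generated canonical Rankin-Cohen
algebras of Zagier~\cite{Zag}, and they attach one to every triangle group
$\Delta(n,m,\infty)$. Larger systems come from Calabi-Yau varieties~\cite{Mov,MN}.
One would like to know which of these systems share the second discovery as well.
We show that only the classical ones do, even if a single prime is required and
the system is an arbitrary quasi-homogeneous polynomial one
(Theorem~\ref{thm:main}).

\begin{theorem*}
Let $f_1,\dots,f_d\in\C[[q]]$ be formal series, not all constant, to which
positive rational weights are assigned. Let $A_k$ be the span of the monomials
in the $f_i$ of weight $k$. Suppose that, for one prime $p$ and all $k$,
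\[
\theta A_k\subset A_{k+2},\qquad T_pA_k\subset A_k .
\]
Then the $f_i$ converge for $|q|<1$. Moreover there is a congruence subgroup of
$\SL_2(\Z)$ on which every element of $A_k$ is a quasimodular form of weight
$k$, with a multiplier system of finite order that is trivial for even $k$.
\end{theorem*}

Conversely, the quasimodular forms on $\Gamma_1(m)$ satisfy the hypotheses for
every $p\equiv1\bmod m$. The hypothesis on $\theta$ cannot be dropped
(Section~\ref{sec:ex}). For the system~\eqref{eq:rrc} it is enough that $T_p$
preserve the Rankin-Cohen algebra $\C[t_2,\dots,t_d]$ (Corollary~\ref{cor:rrc}).

Converse theorems in the style of Hecke~\cite{Hec} start from a functional
equation, that is, from one modular transformation of a holomorphic function.
This includes those in which Hecke operators replace twists~\cite{CF,BLZ}. Here
no transformation is given. The closest earlier results concern one series of
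weight zero. Mahler~\cite{Mah} studied formal solutions of a modular equation.
Cummins and Gannon~\cite{CG} characterized Hauptmoduln by modular equations of
all orders in a progression; see also~\cite{Car}. In that setting a curve is
present from the start. Larsen~\cite{Lar} studied series that are multiplicative
together with some of their powers, and Schaeffer~\cite{Sch} used Hecke stability
to prove that forms already known to be modular are holomorphic.

The main difficulty is that $\operatorname{Proj}\bigoplus A_k$ may a priori have
any dimension. In Section~\ref{sec:curve} we find a divisor on it that is fixed
by $q\mapsto q^p$. We prove that expansions along this divisor have their
coefficients in fixed finite-dimensional spaces, and we deduce a
Hecke-equivariant map to a curve. In Section~\ref{sec:mod} we identify the curve
by Margulis's commensurator theorem, as in Mochizuki's work on
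correspondences~\cite{Moc}, and by an argument of Serre~\cite{Tho}. We treat the
fibres with the Mehta-Seshadri theorem and an argument of Ostrowski type
(compare~\cite{HS}).

We do not settle the related problem of classifying Zudilin's Ramanujan
functions~\cite{Zud}, in which integrality and polynomial growth of the
coefficients take the place of $T_p$.

\section{Hecke-stable algebras and curves}\label{sec:curve}

\subsection{The tree of a Hecke-stable algebra}
Let $A=\bigoplus A_k$ be generated as above by series $f_i$, not all constant, of
positive weights $k_i\in\frac1N\Z$. We call $A$ \emph{Hecke-stable} if
$T_pA_k\subset A_k$ for all $k$, and \emph{differential} if
$\theta A_k\subset A_{k+2}$ for all $k$.

Let $\cP=\bigcup_m\C((q^{1/m}))$ and write $q^r=e^{2\pi ir\tau}$. To keep track
of weights we embed $A$ in $\cP(w)$ by sending $f\in A_k$ to $fw^{Nk}$, and we
put $\theta(fw^n)=(\theta f)w^{n+2N}$. The group
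\[
B=\{\tau\mapsto a\tau+b:\ a\in p^{\Z},\ b\in\Z[1/p]\}
\]
acts on $\cP(w)$, by $f|\beta=a^{k/2}f(a\tau+b)$ in weight $k$. This action
commutes with $\theta$. We write $V$ for the substitution $q\mapsto q^p$,
$w\mapsto w$. Comparison of lowest nonzero exponents shows that
\begin{equation}\label{eq:eigen}
\text{an eigenvector of $V^j$ in $\cP$, with $j\ge1$, is constant.}
\end{equation}
Put $\beta_i=(\tau+i)/p$ for $0\le i<p$, and $\beta_p=p\tau$. For $f\in A_k$ we
have
\begin{equation}\label{eq:trace}
\sum_{i=0}^pf|\beta_i=p^{1-k/2}\,T_pf .
\end{equation}

Let $u=\tau+1$. The cosets $\langle u\rangle\beta$ are the vertices of a
$(p+1)$-regular tree $\cT$, in which the neighbours of $\beta$ are the
$\beta_i\beta$. Let $o$ be the trivial coset. The element $u$ fixes $o$ and
$\beta_p$, and it permutes the other $\beta_i$ cyclically. For $m\ge1$ the fixed
subtree of $u^m$ is given by $am\in\Z$. It has exactly one end, $a\to\infty$,
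which we denote by $\infty$.

Let $K=\Frac A$, and let $L$ be the compositum of the fields $K|\beta$. We write
$K_0$ and $L_0$ for their subfields of weight zero.

\begin{lemma}\label{lem:tree}
Let $A$ be Hecke-stable.
\begin{enumerate}
\item Distinct vertices $\beta$ give distinct embeddings $f\mapsto f|\beta$ of
$A$. The rings $A|\beta$ all have the same integral closure $\oA$ in $L$.
\item The extension $L/K$ is Galois. Its group $G_o$ acts faithfully on $\cT$,
and transitively on the neighbours of $o$.
\item No $w^n$ with $n\ne0$ lies in $K$. Some $f_i$ has a nonzero constant term.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If all elements of $A$ are series in $q^{p^j}$ with $j\ge1$, then
by~\eqref{eq:Tp} they are series in $q^{p^{j+1}}$. Hence some exponent prime
to~$p$ occurs, and the embeddings are distinct. Apply~\eqref{eq:trace} to the
powers of $f$. By Newton's identities,
\begin{equation}\label{eq:modeq}
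\prod_{i=0}^p\bigl(Z-f|\beta_i\bigr)\in A[Z].
\end{equation}
So the rings at adjacent vertices are integral over each other.

(2) A $K$-embedding of $L$ into an algebraic closure fixes the
sums~\eqref{eq:trace}. By the linear independence of characters it permutes the
embeddings $\beta_0,\dots,\beta_p$. By induction on the distance from $o$ it
induces an automorphism of $\cT$. This proves everything except transitivity.

The integral closure $A'$ of $A$ in $K'=K\cdot VK$ is a finite graded module over
both $A$ and $VA$. These two rings have the same Hilbert function, so
$[K':K]=[K':VK]$. The two degrees are the sizes of the orbits of $\beta_p$ and of
$\beta_0$. The second is at least $p$, so the orbits coincide and both degrees
are $p+1$.

(3) If $w^n\in K$, the conjugate elements $w^n|\beta_0$ and $w^n|\beta_p$ lie in
$K$. They are therefore equal, and $n=0$. Next let $\mu$ be the minimum of
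$\operatorname{ord}_q(f_i)/k_i$. An element of weight $k$ that is integral over
$A$ has order at least $\mu k$. Applied to $f_i|\beta_0$ this gives
$\mu/p\ge\mu$, so $\mu=0$.
\end{proof}

Let $G$ be the group of automorphisms of $L$ generated by $G_o$ and $B$. It
preserves each $\oA_k$ and acts transitively on the vertices of $\cT$, and the
stabilizer of $o$ is $G_o$.

The normalization of $A$ is Hecke-stable by Lemma~\ref{lem:tree}. If $A$ is
differential, then so is its normalization, by Seidenberg's theorem~\cite{Sei}.
From now until the end of the proof of Theorem~\ref{thm:main} we assume that $A$
is normal, Hecke-stable and differential. We put $X=\operatorname{Spec}A$ and
$Y=\operatorname{Proj}A$.

\begin{lemma}\label{lem:ram}
Only finitely many prime divisors of $X$ ramify in $L$, and only finitely many
prime divisors of $Y$ ramify in $L_0$.
\end{lemma}
\begin{proof}
By Seidenberg's theorem $\theta$ preserves $\oA$. Let $x$ be a uniformizer of a
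ramified divisor. In a finite subextension $x$ is a unit times $y^r$ with
$r\ge2$, so $\theta x$ vanishes along the divisor. Thus ramified divisors are
$\theta$-invariant.

The field of constants of $\theta$ in $K$ is stable under rescaling of $w$, so it
is generated by homogeneous elements. By Lemma~\ref{lem:tree}(3) it is $\C$. The
Darboux-Jouanolou theorem~\cite{Jou} says that a vector field with no nonconstant
rational first integral has finitely many invariant prime divisors. This proves
the claim for $X$. The claim for $Y$ follows, since $K/K_0$ is unramified over
all but finitely many prime divisors of $Y$.
\end{proof}

\subsection{The divisor at the cusp}

\begin{prop}\label{prop:div}
There is a homogeneous prime divisor $D$ of $X$, different from the vertex, with
the following properties. The field $K'$ embeds over $K$ in the completion $\hK$
of $K$ at $D$. The map $V\colon K\to K'$ extends to a continuous endomorphism of
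$\hK$, and $\hK$ is totally ramified of degree $p$ over $V\hK$.
\end{prop}
\begin{proof}
Setting $q=0$ and $w=1$ defines points $x_0\in X$ and
$x_0'\in\operatorname{Spec}A'$. Choose $f\in A_k$ with $k>0$ and $f(0)\ne0$. At
$x_0$ the polynomial~\eqref{eq:modeq} has the simple root $p^{k/2}f(0)$ and the
$p$-fold root $p^{-k/2}f(0)$. Hence $A'$ is \'etale over $A$ at $x_0'$, and the
two completed local rings are the same normal domain $(R,\mathfrak m)$. So $V$
induces a finite injective endomorphism of $R$. The two distinct roots also show
that $x_0'$ is not alone in its fibre under the map defined by $V$. Therefore
\[
[\Frac R:\Frac VR]\le p .
\]

The derivation $\theta$ preserves $\mathfrak m$. Its generalized eigenspaces on
the quotients $R/\mathfrak m^n$ define a topological grading of $R$ by pieces
$R_\lambda$, with $\lambda\in\C$. The degrees that occur generate a finitely
generated group $\Xi$. It is nonzero, because $\theta$ is not topologically
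nilpotent on a nonconstant series. From $\theta V=pV\theta$ we get
$VR_\lambda\subset R_{p\lambda}$. So $\operatorname{Hom}(\Xi,\mu_p)$ acts
faithfully on $R$ and fixes $VR$. It follows that $\Xi\cong\Z$ and, by
normality, that $VR=R^{\mu_p}$. Indexing the pieces by $\Z$, we conclude that
\begin{equation}\label{eq:bij}
V\colon R_n\longrightarrow R_{pn}\quad\text{is bijective for every }n.
\end{equation}

In particular $V$ is surjective, hence bijective, on each finite-dimensional
space $R_0/(R_0\cap\mathfrak m^n)$. So no nonzero element of $R_0$ tends to zero
under iteration of $V$. Every element of $R_n$ with $n\neq0$ does tend to zero.
Hence positive and negative degrees cannot both occur, and we may assume that
$R=\prod_{n\ge0}R_n$.

Each $R_n$ is a finite $R_0$-module, and by~\eqref{eq:bij} the rank of $R_{p^jn}$
does not depend on $j$. So for nonzero $x,y\in R_n$ the quotient $x/y$ is
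algebraic over $\Frac R_0$. By normality it lies in $\Frac R_0$. Consequently the
prime $I=\prod_{n>0}R_n$ becomes, in $R_I$, the radical of a principal ideal.
Thus $I$ has height one, and its valuation $v$ satisfies $v\circ V=pv$.

Since $V$ is ramified along $I$, the prime $I$ lies over a component of the
ramification divisor of $A'$ over $VA$. Hence $I\cap A$ defines a homogeneous
prime divisor $D$ through $x_0$. At $v$ the extension $K'/K$ is unramified, and
$K'/VK$ has ramification index $p$. By Lemma~\ref{lem:tree}(2) these two
extensions of degree $p+1$ are isomorphic, compatibly with $D$. So there are two
places over $D$, of local degrees $1$ and $p$. The proposition follows.
\end{proof}

Let $\hK_\infty=\bigcup_jV^{-j}\hK$ be the direct limit of $\hK$ along $V$, and
let $U$ be the union of the groups $\Gal(\hK_\infty/V^j\hK)$. Up to the factors
$a^{k/2}$, the neighbours of the inclusion $K\subset\hK_\infty$ are $V$ and the
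$p$ conjugates of $V^{-1}$. So the set of embeddings $gV^j$, with $g\in U$ and
$j\in\Z$, is closed under passing to neighbours. We may therefore regard $L$ as a
subfield of $\hK_\infty$, in such a way that $U$ and $V^{\pm1}$ preserve every
$\oA_k$.

Put $e=\dim Y$. Fix a weight $k$, divisible by all the $k_i$, such that
$\bigoplus_mA_{mk}$ is generated by $A_k$. Let $\cO(1)$ be the corresponding line
bundle on $Y$, and let $\Omega$ be the field of Puiseux series in a new
variable~$z$.

\begin{prop}\label{prop:exp}
There are a normal variety $\tS$, finite over the image of $D$ in $Y$, and an
injective homomorphism of graded rings
\[
\bigoplus_m\oA_{mk}\longrightarrow\bigoplus_mH^0\bigl(\tS,\cO(m)\bigr)\otimes_\C\Omega .
\]
If $x_1,\dots,x_{e-1}$ is a transcendence basis of $\C(\tS)$, then
$\partial_{x_1},\dots,\partial_{x_{e-1}},\partial_z$ restrict to a basis of the
derivations from $L_0$ to $\Omega(\tS)$.
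\end{prop}
\begin{proof}
Let $S$ be the normalization of the image of $D$ in $Y$, and let $\kappa=\C(S)$.
By Proposition~\ref{prop:div}, $V$ induces a graded automorphism $\psi$ of
$\C(D)$. Since $V^{\pm1}A$ is integral over $A$, it preserves
$\bigoplus H^0(S,\cO(m))$. So $\psi$ is an automorphism of $(S,\cO(1))$.

\emph{Coordinates.} Lift $x\in\kappa$ to $\lim_jV^jy_j$, where $y_j\in K_0$ is
any lift of $\psi^{-j}x$. This makes $\kappa$ a $V$-stable coefficient field of
the completion of $K_0$. Take a uniformizer $t_0\in K_0$, and write
$Vt_0=ct_0^p\epsilon$ with $c\in\kappa$ and $\epsilon$ a principal unit. Then
$t=t_0\prod_{j\ge0}(V^j\epsilon)^{1/p^{j+1}}$ satisfies $Vt=ct^p$. In the same
way we find a unit $s\in\hK$ of weight $k$ with $Vs\in\kappa s$. We normalize
$v(t)=1$.

Every $g\in\oA_{mk}\cap\hK$ now has an expansion $\sum_{n\ge0}g_nt^n$, where
$g_n\in\kappa s^m$ is a rational section of $\cO(m)$ on $S$. The section $g_0$ is
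regular. The group $\Gal(\hK/V^j\hK)$ acts on these expansions by
$t\mapsto\zeta t$ with $\zeta^{p^j}=1$. Averaging against $\zeta^{-n}$, with
$p^j>n$, shows that
\begin{equation}\label{eq:lead}
\text{every nonzero term $g_nt^n$ is the leading term of an element of $\oA_{mk}$.}
\end{equation}

\emph{Poles of leading terms.} Let $g\in\oA_{mk}$ be nonzero with $n=v(g)>0$, and
choose $r\ge1$ with $nr\in\Z$. Define a $\Q$-divisor on $S$ by
\[
\mathfrak d(g)=\frac1{nr}\dv\bigl((g^r/t^{nr})|_S\bigr).
\]
Then
\begin{equation}\label{eq:dV}
p\,\mathfrak d(Vg)=\psi^*\mathfrak d(g)+\dv c .
\end{equation}

We claim that the $\mathfrak d(g)$, for all $m$ and $g$, have a common lower
bound. By Lemma~\ref{lem:ram} there is a resolution of $Y$ on which the strict
transform $D'$ of $D$ and all divisors ramified in $L_0$ lie in a divisor with
simple normal crossings. Let $Z$ be a prime divisor of $S$, viewed on $D'$. At
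its generic point choose parameters $x,t_Z$ such that $D'=\{t_Z=0\}$ and the
normal crossings divisor lies in $\{xt_Z=0\}$. We may take $t_Z=t_0$ for all but
finitely many $Z$. Trivialize $\cO(1)$ at this point. By Abhyankar's
lemma~\cite[XIII.5]{SGA}, $g$ lies in the ring obtained from the strict
henselization by adjoining roots of $x$ and $t_Z$. So its leading coefficient
with respect to $t_Z$ has no pole along $Z$. The coefficient of $Z$ in
$\mathfrak d(g)$ is therefore at least the order of $(t_Z/t)|_S$ along $Z$, which
proves the claim.

Let $-E$ be the coefficientwise infimum of the $\mathfrak d(g)$. It is an
$\R$-divisor with finite support. Since $V$ permutes the elements $g$,
equation~\eqref{eq:dV} gives
\begin{equation}\label{eq:E}
pE-\psi^*E=-\dv c .
\end{equation}
The operator $p-\psi^*$ is injective on $\R$-divisors and is defined over $\Q$.
So $E$ has rational coefficients. A power of $\psi$ lies in a connected linear
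algebraic group acting on $S$, and such a group acts trivially on the divisor
class group. Hence $p-\psi^*$ is injective on $\operatorname{Cl}(S)\otimes\Q$,
and $E$ is torsion by~\eqref{eq:E}.

\emph{Conclusion.} Take the least $r\ge1$ for which $rE$ is principal, say
$rE=\dv(h^r)$ with $h^r\in\kappa$. Let $\tS$ be the normalization of $S$ in
$\kappa(h)$, and put $z=t/h$. By~\eqref{eq:lead} and the definition of $E$, all
coefficients of
\[
g=\sum_n(g_nh^n)z^n
\]
lie in $H^0(\tS,\cO(m))$. By~\eqref{eq:E} we can extend $\psi$ to an automorphism
of $\tS$ that sends $h$ to a constant multiple of $ch^p$. Then $Vz$ is a constant
multiple of $z^p$. Every element of $\oA_{mk}$ is mapped into $\hK$ by a power of
$V$, so it lies in $H^0(\tS,\cO(m))\otimes\Omega$. The last assertion holds
because $t_0$ and lifts to $K_0$ of a transcendence basis of $\kappa$ have
nonzero Jacobian.
\end{proof}

\subsection{The base curve}
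The coordinate $z$ is only formal. We now show that its level sets form an
algebraic family.

\begin{prop}\label{prop:curve}
There is a $G$-stable subfield $\cF\subset L_0$ of transcendence degree one,
algebraically closed in $L_0$, such that $L=K\cF$. For every weight $\ell$ the
space $\cF\oA_\ell$ is finite-dimensional over $\cF$.
\end{prop}
\begin{proof}
Put $\cF=L_0\cap\Omega$, the intersection being taken in $\Omega(\tS)$. It is
algebraically closed in $L_0$, and it consists of the $y\in L_0$ with $dy$
proportional to $dz$. We first show that the line spanned by $dz$ is defined over
$L_0$ and is $G$-stable.

A transcendence basis of $L_0$ gives a Taylor homomorphism
$L_0\to L_0[[T_1,\dots,T_e]]$. Fix a nonzero $s_0\in A_k$, and let $J$ be the
$L_0$-span of the Taylor series of the elements of $\oA_k/s_0$. The space $\oA_k$
is infinite-dimensional, since it contains all $V^jf$ for a nonconstant $f$. By
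the Wronskian criterion $J$ is infinite-dimensional over $L_0$. It therefore
contains series of arbitrarily large order $n$.

Extend scalars to $\Omega(\tS)$, and use the Taylor variables
$X_1,\dots,X_{e-1},Z$ attached to $x_1,\dots,x_{e-1},z$. By
Proposition~\ref{prop:exp}, each element of $J$ is a unit times
$\sum_ia_i(Z)h_i(X)$, where the $h_i$ belong to a fixed finite set. We may assume
that the leading forms of the $h_i$ are linearly independent. Let $b$ be the
largest of their degrees. The leading form of an element of order $n$ is then
divisible by $Z^{n-b}$. For $n>2b$, the form $Z$ is its only linear factor of
multiplicity greater than $n/2$, so this factor is defined over $L_0$. This
description of the line spanned by $dz$ depends only on $\oA_k$. Hence the line,
and with it $\cF$, is $G$-stable.

The derivations of $L_0$ that annihilate this line form a space of dimension
$e-1$, with field of constants $\cF$. So $\cF$ has transcendence degree at most
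one. These derivations are combinations of the $\partial_{x_i}$, which kill
$\Omega$. By the Wronskian criterion again, $L_0$ and $\Omega$ are linearly
disjoint over $\cF$. Thus
\[
\dim_\cF\cF\oA_{mk}\le\dim H^0(\tS,\cO(m)).
\]
Multiplication by a fixed element of $A$ gives the finiteness in the other
weights. Since $\oA_k$ is infinite-dimensional, $\cF\ne\C$.

We have $L=KL_0$, and $\Omega L_0\subset\Omega(\tS)$ is finitely generated over
$\Omega$. By linear disjointness the group $H=\Gal(L/K\cF)$ is finite. It is
normal in $G_o$, so it commutes with some $u^m$. Hence it fixes the end $\infty$,
and so the vertex $\beta_p$. By normality it fixes all neighbours of $o$. It is
then contained in the corresponding group at each neighbour, which has the same
order. So $H$ fixes every vertex, and $H=1$.
\end{proof}

\section{Modularity}\label{sec:mod}

\subsection{Uniformization of the base curve}
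Let $F=K\cap\cF\subset\C((q))$, and let $C$ be the smooth projective curve with
function field $F$. By Proposition~\ref{prop:curve}, $\Gal(\cF/F)=G_o$ and $\cF$
is generated by the fields $F|\beta$. Since $o$ is the only vertex fixed by
$G_o$, the group $G$ acts faithfully on $\cF$. We use three theorems on
arithmetic groups.
\begin{itemize}
\item A lattice in $\mathrm{PSL}_2(\R)$ whose commensurator is not discrete is
arithmetic \cite[Chapter~IX]{Mar}.
\item For every $m\ge1$, the upper and lower unipotent matrices with off-diagonal
entry in $m\Z[1/p]$ generate a subgroup of finite index in
$\SL_2(\Z[1/p])$~\cite{Vas}.
\item Every subgroup of finite index in $\SL_2(\Z[1/p])$ is a congruence
subgroup~\cite{Men,Ser}.
\end{itemize}

\begin{prop}\label{prop:unif}
\begin{enumerate}
\item The field $F$ is the field of modular functions of a Fuchsian group
$\Gamma\subset\mathrm{PGL}_2^+(\Q)$ that contains a congruence subgroup.
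\item The group $\Lambda=\langle\Gamma,B\rangle$ acts on $L$ through $G$,
extending its action on $\cF$ by substitution.
\item A normal subgroup of $\Lambda$ that contains some $u^m$, $m\ge1$, has
finite index. In particular every character of $\Lambda$ has finite order.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma~\ref{lem:ram}, $\cF/F$ is ramified over finitely many points of $C$.
Call a place of $\cF$ a cusp if its inertia group is infinite. The set of cusps
is $G$-stable. The inertia group of the $q$-adic place is abelian and contains
$u$. So this place is a cusp, and its stabilizer in $G_o$ fixes the end $\infty$.
The $G_o$-orbit of this end has at least three elements, so there are at least
three cusps.

Choose a finite Galois subextension $F_1/F$ with at least three cusps, such that
$\cF/F_1$ is unramified outside the cusps. Uniformize the curve of $F_1$ with its
cusps removed. Then $F$ becomes the field of automorphic functions of a lattice
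$\Gamma$, in a variable $\tau'\in\Po$. The elements of $F_1\cdot VF_1$ also become
functions of $\tau'$. We arrange that their $q$-adic place is $i\infty$, and that
it has width one for $\Gamma$.

The field $F_1\cdot VF_1$ is unramified outside the cusps over both $F_1$ and
$VF_1$. Hence $V$ acts on $F_1$ as a M\"obius transformation that commensurates
$\Gamma$. Since $V$ multiplies the $q$-adic valuation by $p$, we may take this
transformation to be $p\tau'+b$. After a real translation of $\tau'$ we have
$b=0$. The uniformizer $e^{2\pi i\tau'}$ of the completion of $F$ is then a series
$\varphi(q)$ with $\varphi(q^p)=\varphi(q)^p$. Thus $\varphi=\zeta q^m$ with
$\zeta$ a root of unity. After an affine change we may take $\tau'=\tau$.

Now $B$ commensurates $\Gamma$, so $\Gamma$ is arithmetic. As $\infty$ is a cusp,
the commensurator is conjugate to $\mathrm{PGL}_2^+(\Q)$ by an affine map. It
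contains $\tau+1$ and $p\tau$, so it equals $\mathrm{PGL}_2^+(\Q)$. Hence
$\Gamma$ is commensurable with $\mathrm{PSL}_2(\Z)$.

The group $\Gamma$ acts on $\cF$ with dense image in $G_o$. This gives (2). The
stabilizer of $o$ in $\Lambda$ is $\Gamma$, so $\Lambda=\Gamma B$.

A normal subgroup as in (3) contains the translations by $m\Z[1/p]$, and their
conjugates by an element of $\Gamma$ that moves $\infty$. It therefore contains a
group commensurable with $\mathrm{PSL}_2(\Z[1/p])$. So it meets $\Gamma$ and $B$
in subgroups of finite index, and has finite index in $\Lambda=\Gamma B$. The
commutator subgroup contains $u^{p-1}$. This proves (3).

It also shows that $\Lambda$ contains a congruence subgroup $\Gamma'$ of
$\mathrm{PSL}_2(\Z)$, which we may take to be normalized by $\Gamma$. The group
$\Gamma\Gamma'$ contains $\Gamma$ with finite index, so it fixes a point of
$\cT$. The only point fixed by $\Gamma$ is $o$. Thus $\Gamma'\subset\Gamma$, and
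(1) follows.
\end{proof}

\subsection{A rigidity lemma for quasimodular forms}
Let $\cM\subset\cP$ be the field of all modular functions on subgroups of finite
index in $\SL_2(\Z)$, and let $\eta$ be Dedekind's function. For $\ell\in\Q$ put
\[
Q_\ell=\eta^{2\ell}\,\cM[E_2/\eta^4].
\]
This is the space of meromorphic quasimodular forms of weight $\ell$. The
\emph{depth} of such a form is its degree in $E_2$. The space $Q_\ell$ is stable
under $V$, and $\theta Q_\ell\subset Q_{\ell+2}$. Recall that $\eta$ and $E_2$ are
algebraically independent over $\cM$. Fix $j\ge1$, let $\sigma=p^j\tau$, and write
$y|\sigma=p^{j\ell/2}V^jy$ in weight $\ell$.

\begin{lemma}\label{lem:rig}
Let $y\in\cP$ satisfy an algebraic differential equation, and give it weight
$\ell$. If $y|\sigma-y\in Q_\ell$, then $y\in Q_\ell$.
\end{lemma}
\begin{proof}
Let $\mathbf Q$ be the field generated by all the $Q_\ell$. The series
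$y_i=\theta^iy$ satisfy $V^jy_i=c_iy_i+g_i$, where $g_i\in Q_{\ell+2i}$ and the
constants $c_i=p^{-j(\ell+2i)/2}$ are distinct.

\emph{Some $y_i$ lies in $\mathbf Q$.} Take a nonzero polynomial $P$ over
$\mathbf Q$ with $P(y_0,y_1,\dots)=0$. Choose it of least degree, then with the
fewest monomials of top degree, and scale one of their coefficients to $1$. Apply
$V^j$ to the coefficients and substitute $c_iY_i+g_i$ for $Y_i$. By minimality
the result is a constant multiple of $P$. By~\eqref{eq:eigen} the coefficients of
top degree are constants. A suitable partial derivative of $P$ is therefore a
nonconstant polynomial $\sum a_iY_i+b$, with $a_i\in\C$ and $b\in\mathbf Q$, which
the same substitution multiplies by a constant. Since the $c_i$ are distinct,
exactly one $a_i$ is nonzero. By~\eqref{eq:eigen}, $a_iy_i+b$ is constant.

\emph{Some $y_i$ lies in $Q_{\ell+2i}$.} Increasing $i$, we may assume that
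$c_i\ne1$. The weight derivation $W$ of $\mathbf Q$ commutes with $V$, and
$\partial/\partial E_2$ commutes with $V$ up to a constant. So
$Wy_i-(\ell+2i)y_i$ is multiplied by $c_i$ under $V^j$, and it vanishes
by~\eqref{eq:eigen}. For the same reason a high derivative of $y_i$ with respect
to $E_2$ vanishes. Thus $y_i\in Q_{\ell+2i}$.

\emph{Descent.} It remains to show that $h=\theta y\in Q_{\ell+2}$ implies
$y\in Q_\ell$. Put $g=y|\sigma-y$, so that $h|\sigma-h=\theta g$. If an element of
$Q_\ell$ has leading term $\phi E_2^n$, then the coefficient of $E_2^{n+1}$ in its
derivative is $(\ell-n)\phi/12$. After subtracting an element of $Q_\ell$ from
$y$, we may therefore assume that $h$ has depth $0$, or that
$\ell\in\Z_{\ge0}$ and $h$ has depth $\ell+1$. In the second case $\theta g$
cannot have depth $\ell+1$. So the leading coefficient of $h$, of weight $-\ell$,
is $\sigma$-invariant. By~\eqref{eq:eigen} it is constant and $\ell=0$. In both
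cases
\[
h=cE_2+h_1,
\]
where $h_1$ has depth zero and $c=0$ unless $\ell=0$. In particular $\theta g$ has
depth zero.

If $g=0$ we conclude by~\eqref{eq:eigen}. Otherwise $g$ has depth
$\ell\in\Z_{\ge0}$, and Bol's identity gives $g=\theta^\ell g_0$ with $g_0$
modular of weight $-\ell$. Consider the set of points of $\Po$ at which some
$\tau^ih_1\,d\tau$, with $0\le i\le\ell$, has a nonzero residue. It is discrete,
and it is invariant under $\sigma$ and under some $u^m$. Hence it is empty.

So $h_1$ has a period class in $H^1(\Gamma',\operatorname{Sym}^\ell\C^2)$, for a
subgroup $\Gamma'$ of finite index. By the Eichler-Shimura isomorphism this class
is represented by a unique pair $(\phi_1,\overline{\phi_2})$, where $\phi_1$ is a
holomorphic modular form and $\phi_2$ is a cusp form, both of weight $\ell+2$.
The form $h|\sigma-h=\theta^{\ell+1}g_0$ has class zero. Therefore $cE_2+\phi_1$
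and $\phi_2$ are $\sigma$-invariant. They have positive weight, so they vanish
by~\eqref{eq:eigen}. Thus $c=0$ and $h=\theta^{\ell+1}h_0$, with $h_0$ meromorphic
and modular of weight $-\ell$. Then $y-\theta^\ell h_0$ is a constant. If
$\ell\ne0$, the hypothesis forces this constant to be zero. Hence $y\in Q_\ell$.
\end{proof}

\subsection{Ramanujan systems with a Hecke operator}

\begin{theo}\label{thm:main}
Let $A$ be a Hecke-stable differential algebra. Then its elements converge for
$|q|<1$, and there is a congruence subgroup on which every element of $A_k$ is a
holomorphic quasimodular form of weight $k$. The multiplier system has finite
order and is trivial for even $k$. The Krull dimension of $A$ is three.
\end{theo}
\begin{proof}
We may assume that $A$ is normal. Fix any weight $k$, and let
$\cV=\cM\otimes_\cF\cF\oA_k$. This is a finite-dimensional $\cM$-vector space with
a semilinear action of $\Lambda$. Taking $q$-expansions gives a $B$-equivariant
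map $\cV\to\cP$. We first show that its image lies in $Q_k$.

\emph{The bundle.} By Galois descent, $\cF\oA_k$ has a basis in $K$. Consider the
normalization of the graph of the rational map $Y\dashrightarrow C$. For $x$ in
the $F$-span of this basis and $c\in C$, put
\[
\operatorname{ord}_c(x)=\min_Z\frac{\operatorname{ord}_Z(x)}{\operatorname{mult}(Z)},
\]
where $Z$ runs over the components of the fibre over $c$. This defines a
parabolic vector bundle on $C$ with rational weights. The construction commutes
with passing to finite covers of $C$, as one sees by decomposing under the cyclic
inertia groups. We have $\operatorname{ord}_c(x)\ge0$ exactly when $x$ is
integral over $\cO_{C,c}\cdot A$. By Lemma~\ref{lem:tree}(1) the structure is
therefore $\Lambda$-invariant.

The points of $\Po$ at which the pulled-back bundle has non-integral weights form
a discrete $B$-invariant set, which must be empty. So $\cV$ is the space of
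meromorphic sections of a $\Lambda$-equivariant bundle on $\Po$, with parabolic
structure at the cusps only. Its Harder-Narasimhan filtration, refined by the
socle filtrations, is canonical and commutes with finite covers. We obtain a
$\Lambda$-stable filtration of $\cV$ with polystable quotients.

\emph{The quotients.} Let $\cV'/\cV''$ be one of these quotients. Choose $s\in\Q$
such that it has the same slope as the line bundle $\eta^{2s}\cM$ of modular
forms of weight $s$. We use the Mehta-Seshadri theorem~\cite{MS}, on a cover of
genus at least two. It says that a polystable parabolic bundle of degree zero
comes from a unitary representation, and that isomorphisms of such bundles are
flat. Hence
\[
\cV'/\cV''=\eta^{2s}\cM\otimes\mathcal U
\]
with $\mathcal U$ flat and unitary. The group $\Lambda$ acts on the flat sections
of $\mathcal U$, through a map $\rho$ that is a representation up to roots of
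unity of bounded order.

The parabolic weights are rational, so some $\rho(u^m)$ is scalar. By
Proposition~\ref{prop:unif}(3), $\rho$ is scalar on a subgroup of finite index. A
power of $\det\rho$ is a character, so it has finite order. Thus $\rho$ takes
finitely many values. It follows that $\cV'/\cV''$ has a basis
$\eta^{2s}\otimes e_i$, with $e_i$ flat and fixed by $\sigma=p^j\tau$ for a
suitable $j$.

Assume inductively that the image of $\cV''$ lies in $Q_k$. Let $x$ be the
expansion of a lift of $\eta^{2s}\otimes e_i$, and give $y=x/\eta^{2s}$ the weight
$k-s$. Then $y|\sigma-y\in Q_{k-s}$. The series $y$ is differentially algebraic,
because $K$ is a differential field of finite transcendence degree. By
Lemma~\ref{lem:rig}, $x\in Q_k$. This completes the induction, and shows that
$A_k\subset Q_k$.

\emph{The group.} Take a nonconstant $t\in F$ and put $P=\theta^2t/\theta t$. This
is a meromorphic quasimodular form on $\Gamma$ of weight two and depth one. The
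field $F(\theta t,P)\subset K$ has transcendence degree three. So $K$ is algebraic
over it, and $\dim A=3$.

Write $f\in A_k$ as $\sum\phi_iP^i$, with $\phi_i\in Q_{k-2i}$ of depth zero. The
derivation $\partial/\partial P$ of $F(\theta t,P)$ extends uniquely to algebraic
extensions. It therefore preserves $K$, and so $\phi_i\in K$. Then
$\phi_i^{2N}/(\theta t)^{N(k-2i)}$ lies in $K_0$ and is algebraic over $F$, so it
lies in $F$. For even $k$ the same holds for $\phi_i/(\theta t)^{k/2-i}$. Thus $f$
transforms under $\Gamma$ as claimed.

\emph{Growth.} The function $\nu(\tau)=\max_i|f_i(\tau)|^{1/k_i}$ is bounded for
large $\operatorname{Im}\tau$. By~\eqref{eq:modeq} there is a constant $c$ with
$\nu(\tau/p)\le c\,\nu(\tau)$. Hence the $f_i$ have no poles in $\Po$, and they
grow at most like a power of $1/\operatorname{Im}\tau$ near the real line.
\end{proof}

\begin{coro}[RRC systems]\label{cor:rrc}
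Let $t_1,\dots,t_d\in\C[[q]]$ solve an RRC system~\eqref{eq:rrc} with positive
weights, and assume that $t_2,\dots,t_d$ are not all constant. If the
Rankin-Cohen algebra $M=\C[t_2,\dots,t_d]$ is stable under one $T_p$, then the
$t_j$ are quasimodular forms on a congruence subgroup, as in
Theorem~\ref{thm:main}. If $t_1$ is transcendental over $M$, then
$t_2,\dots,t_d$ are modular forms. If the $t_j$ are algebraically independent,
then $d=3$.
\end{coro}
\begin{proof}
Let $W$ be the weight derivation and $\partial=\theta-t_1W$. The derivation
$\partial$ preserves $M$ and its normalization, so we may assume that $M$ is
normal. Lemma~\ref{lem:tree} applies to $M$, and $\dim M\ge2$
by~\eqref{eq:eigen}. We show that $A=M[t_1]$ is Hecke-stable.

Put $e_i=t_1|\beta_i-t_1$. For $f\in M_k$ nonzero, with $k>0$, the
system~\eqref{eq:rrc} gives
\begin{equation}\label{eq:ric}
e_i=\frac{\partial(f|\beta_i)-(\partial f)|\beta_i}{k\,f|\beta_i},\qquad
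\partial e_i=e_i^2+\Phi_1|\beta_i-\Phi_1 .
\end{equation}
So the $e_i$ are algebraic over $M$, and the Galois group permutes them as it
permutes the~$\beta_i$.

Suppose that $e_i$ has a pole along a prime divisor of the normalization of
$M[M|\beta_i]$, with valuation $v$. Choose $f$ with $v(f|\beta_i)=0$. By the
first formula, $\partial$ does not preserve the valuation ring. So the divisor is
ramified over $M$, of index $r+1\ge2$, and its image is not $\partial$-invariant.
The first formula now gives $v(e_i)\ge-r$. On the other hand
$v(\partial e_i)=v(e_i)-r-1$, so the second formula gives $v(e_i)=-r-1$. This
contradiction shows that $e_i$ is integral over $M$. For $f\in M$ it follows that
\[
\sum_i(ft_1^n)|\beta_i=\sum_i(f|\beta_i)(t_1+e_i)^n\in M[t_1].
\]
Hence Theorem~\ref{thm:main} applies to $A$. This gives the first and the last
assertion.

Suppose that $t_1$ is transcendental over $M$. The derivations
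$\delta=\partial/\partial t_1$ and $\delta_0=12\,\partial/\partial E_2$ of $K$ both
satisfy $[\delta,\theta]=[\delta_0,\theta]=W$. Write
$\delta-\delta_0=a\theta+bW+c\delta_0$. This derivation commutes with $\theta$, so
$\theta a=2b$, $\theta b=c$ and $\theta c=0$. Thus $a$ is a constant series of
weight $-4$, and $a=0$ by Lemma~\ref{lem:tree}(3). So $\delta=\delta_0$, and the
elements of $M$ have depth zero.
\end{proof}

\begin{rem}
Only finitely many identities need to be checked. Symmetric polynomials in $p+1$
vectors are generated by the power sums of degree at most $p+1$.
By~\eqref{eq:trace}, $A$ is therefore Hecke-stable as soon as $T_p$ maps the
monomials of degree at most $p+1$ in the $f_i$ into $A$.
\end{rem}

\subsection{Examples}\label{sec:ex}

\subsubsection{Triangle groups}
Let $P,Q,R$ be the solutions of the RRC system attached in~\cite{BN} to
$\Delta(n,m,\infty)$, expanded in any constant multiple of the local parameter at
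the cusp. Suppose that they lie in a Hecke-stable differential algebra, of any
dimension. By Theorem~\ref{thm:main} the Hauptmodul $Q^m/R^n$ is a modular
function on a congruence subgroup. Comparing natural boundaries, we see that the
two variables on $\Po$ differ by a real affine map. So the triangle group is
arithmetic. In particular no finite enlargement of the system of
$\Delta(2,5,\infty)$ carries an operator~\eqref{eq:Tp}.

\subsubsection{Calabi-Yau modular forms}
Quasimodular forms generate a field of transcendence degree three. So a
Hecke-stable differential algebra never contains four algebraically independent
series. The seven series attached to the mirror quintic are algebraically
independent~\cite{Mov}. Hence they lie in no such algebra, whatever positive
weights are assigned to them.

\subsubsection{A Hecke-stable algebra that is not modular}
Let $p=11$ and $g=\eta(\tau)^2\eta(11\tau)^2$. Give weight two to the series
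\[
f=-\sum_{n\ge0}11^n\,g(11^n\tau).
\]
Then $f|\beta_p=f+g$, and $f|\beta_i=f-g|\beta_i$ for $i<p$. The Fricke involution
sends $g$ to $-g$. It follows that $\SL_2(\Z)$ permutes the twelve triples
$(E_4|\beta_i,\ E_6|\beta_i,\ f|\beta_i-f)$. Hence $\C[E_4,E_6,f]$ is
Hecke-stable.

The coefficients of $f$ of index prime to $11$ are those of $-g$, but $f$ is not a
finite combination of the series $g(11^n\tau)$. By Atkin-Lehner theory $f$ is not
a quasimodular form of weight two on a congruence subgroup. So the differential
equations are needed in Theorem~\ref{thm:main}.

\end{document}
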